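\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\Rev}{\text{\normalfont\scshape Rev}}
\newcommand{\DSRev}{\text{\normalfont\scshape DSRev}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Exact Modulus of Revenue Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be random valuations of $n$ independent buyers for $k$ additive goods, with finite optimal Bayesian revenues $\Rev(X)\geq\Rev(Y)$ and Wasserstein distance $\W(X,Y)$. We prove that
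\[
\Rev(X)-\Rev(Y)-\Rev(Y)\ln\frac{\Rev(X)}{\Rev(Y)}\leq\W(X,Y),
\]
and that equality is attained for every pair of revenues. This strengthens the square-root inequality of Hart and Nisan, and extends it from one buyer to any number of buyers. Dominant strategies behave differently. The optimal dominant-strategy revenue is continuous on integrable valuations, but it is not H\"older continuous with any exponent, already for two buyers, two goods, and four independent values. The same example answers in the negative a question of Gonczarowski and Weinberg on approximately truthful auctions.
\end{abstract}

\section{Introduction}

A buyer values a good at exactly \$1, and so the seller earns \$1. By how much must the value drop, on average, for the optimal revenue to fall to \$0.90? Every price $t$ between \$0.90 and \$1 must now be rejected with probability at least $1-0.9/t$. The answer is therefore $\int_{0.9}^{1}(1-0.9/t)\,dt$, or about $0.52$ cents. With many goods and many buyers, optimal mechanisms are far more complicated than a price, and one might expect their revenue to be more fragile. We show that it is not: this example is the worst case.

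Consider $n$ buyers with additive values for $k$ goods. A \emph{random valuation} $X=(X^{1},\dots,X^{n})$ consists of independent random vectors in $\R_{+}^{k}$, one for each buyer; the values of any one buyer may be correlated. Let $\Rev(X)$ be the optimal revenue of Bayesian incentive compatible (BIC) and individually rational mechanisms, and let $\W$ be the Wasserstein distance for the $\ell_{1}$-norm. For one buyer, Hart and Nisan \cite{HN25}, sharpening a result of Hart and Reny \cite{HR19}, proved that
\begin{equation}
\left\vert \sqrt{\Rev(X)}-\sqrt{\Rev(Y)}\right\vert \leq\sqrt{\W(X,Y)}.\label{eq:HN}
\end{equation}
Their proof discounts all prices by one fixed factor. The bound is tight when one of the revenues is zero, but in our example it gives only $0.26$ cents.

For several buyers, continuity estimates come from the matching technique of \cite{HKM11,BH11}, which was adapted to revenue in \cite{DW12}. Rubinstein and Weinberg \cite{RW15} bound the loss of revenue in terms of the welfare generated by the difference of two coupled valuations. Brustle, Cai, and Daskalakis \cite{BCD20} treat bounded valuations and the Prohorov distance. Cai, Oikonomou, Velegkas, and Zhao \cite{COVZ21} obtain a loss of $O(n\sqrt{\kappa})$ when valuations are bounded by $1$ and each buyer's distribution moves by at most $\kappa$ in a Wasserstein distance.

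Our main result determines the exact bound. For $a\geq b\geq0$ put
\[
D(a,b):=\int_{b}^{a}\left(1-\frac{b}{t}\right)dt=a-b-b\ln\frac{a}{b},\qquad D(a,0)=a.
\]

\begin{theorema}
\label{th:A}Let $X$ and $Y$ be $n$-buyer $k$-good random valuations with $\W(X,Y)<\infty$ and $\Rev(X)\geq\Rev(Y)$. If $\Rev(Y)$ is finite then so is $\Rev(X)$, and
\begin{equation}
D\big(\Rev(X),\Rev(Y)\big)\leq\W(X,Y).\label{eq:main}
\end{equation}
Moreover, for all $n,k\geq1$ and $a\geq b\geq0$ there are $X$ and $Y$ with $\Rev(X)=a$, $\Rev(Y)=b$, and $\W(X,Y)=D(a,b)$.
\end{theorema}

The valuations need not be bounded or integrable. For $a>b>0$,
\[
D(a,b)-\left(\sqrt{a}-\sqrt{b}\right)^{2}=2b\left(\sqrt{a/b}-1-\ln\sqrt{a/b}\right)>0,
\]
and so (\ref{eq:main}) is strictly stronger than (\ref{eq:HN}), by a factor that tends to $2$ as $b/a\rightarrow1$. In particular, (\ref{eq:HN}) holds for any number of buyers.

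With one buyer, the seller can achieve the bound without knowing $Y$, by making the discount random. Given a mechanism $\mu$ and $0<\theta<1$, let $\mu^{[\theta]}$ be the mechanism that multiplies all the prices of $\mu$ by a common factor, whose logarithm is uniform on $[\ln\theta,0]$. Write $R(\mu;X)$ for the revenue of $\mu$ from $X$.

\begin{theorema}
\label{th:B}Let $n=1$, let $R(\mu;X)=a<\infty$, and let $0<b<a$. Then $R(\mu^{[b/a]};Y)\geq b$ for every $Y$ with $\W(X,Y)\leq D(a,b)$.
\end{theorema}

This random scaling, and the envelope identity that goes with it, were used by Chawla, Teng, and Tzamos \cite{CTT19} to compare buy-many mechanisms with item pricing. For one good and one buyer, such random prices and the extremal distribution of our example are familiar from robust pricing; see \cite{BS08} and, for Wasserstein balls, \cite{LLY19}. We prove Theorem \ref{th:A} by applying the envelope identity to the value of an optimal matching.

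It is natural to ask for the same result with dominant-strategy incentive compatible (DSIC) mechanisms; let $\DSRev(X)$ be their optimal revenue. A closely related question was posed by Gonczarowski and Weinberg \cite[Open Problem 2]{GW21}: for additive buyers and a product distribution, can $\varepsilon$-DSIC mechanisms earn only $\mathrm{poly}(\varepsilon)$ more than DSIC mechanisms? Both answers are negative.

\begin{theorema}
\label{th:C}Let there be two buyers.

(i) For every integer $N\geq5$ there are two-good random valuations $X$ and $Y$, each consisting of four independent values in $[1,4]$, such that
\[
\W(X,Y)\leq2^{-N}\quad\text{and}\quad\DSRev(X)-\DSRev(Y)\geq\frac{1}{7000(N+1)^{2}}.
\]
Moreover, the revenue from $Y$ of some $2^{-N}$-DSIC mechanism exceeds $\DSRev(Y)$ by at least $1/(7000(N+1)^{2})$.

(ii) For every $\delta>0$ there are $k$ and $k$-good random valuations $X$ and $Y$, in which each buyer's total value is at most $10$, such that $\W(X,Y)\leq\delta$ and $\DSRev(X)-\DSRev(Y)\geq1/48$.
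\end{theorema}

By (i), no power of the distance bounds the change in $\DSRev$. By (ii), no modulus of continuity works for all numbers of goods. Continuity itself nevertheless survives.

\begin{theorema}
\label{th:D}Let $X$ and $\{X_{m}\}_{m\geq1}$ be $n$-buyer $k$-good random valuations, with $X$ integrable. If $\W(X_{m},X)\rightarrow0$ then $\DSRev(X_{m})\rightarrow\DSRev(X)$.
\end{theorema}

The buyers must be independent in Theorems \ref{th:A} and \ref{th:D}.\footnote{Take one good, $X^{1}$ uniform on $\{1,2\}$, and $X^{2}=\varepsilon X^{1}$. For $\varepsilon>0$, offering buyer 1 the price $x^{2}/\varepsilon$ earns $3/2$. For $\varepsilon=0$ the optimal revenue is $1$.} We do not determine the exact modulus of $\DSRev$ for fixed $n$ and $k$, or whether Theorem \ref{th:D} needs integrability.

\section{The Basic Model}

We follow the notation of \cite{HN25}, with superscripts for buyers. A \emph{profile} is a point $x=(x^{1},\dots,x^{n})=(x^{i},x^{-i})\in\R_{+}^{nk}$, and the set of \emph{allocations} is
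\[
\Gamma:=\Big\{g\in\R_{+}^{nk}:\sum\nolimits_{i}g_{j}^{i}\leq1\text{ for every good }j\Big\}.
\]
A \emph{mechanism} $\mu=(q,s)$ is a pair of Borel functions $q:\R_{+}^{nk}\rightarrow\Gamma$ and $s:\R_{+}^{nk}\rightarrow\R_{+}^{n}$. Buyer $i$ receives $q^{i}(x)$ and pays $s^{i}(x)$, and $R(\mu;X):=\E[\sum_{i}s^{i}(X)]$. When we describe a mechanism by a randomized procedure, $q$ and $s$ are its expected allocation and payments. Throughout, $\Vert\cdot\Vert$ is the $\ell_{1}$-norm.

A one-buyer mechanism is \emph{incentive compatible} (IC) and \emph{individually rational} (IR) if, respectively,
\[
q(x)\cdot x-s(x)\geq q(y)\cdot x-s(y)\quad\text{and}\quad q(x)\cdot x-s(x)\geq0
\]
for all $x,y$; one-buyer mechanisms are always assumed to satisfy both. Adding two IC inequalities gives \emph{monotonicity}: $(q(x)-q(y))\cdot(x-y)\geq0$. With $n$ buyers we include IR in both of the following notions.

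\begin{itemize}
\item $\mu$ is \emph{BIC} for $X$ if each \emph{interim rule} $(Q^{i},S^{i})(x^{i}):=\E[(q^{i},s^{i})(x^{i},X^{-i})]$ is IC and IR.\footnote{Ex post IR can then be had at no cost, by charging buyer $i$ the fraction $S^{i}(x^{i})/(Q^{i}(x^{i})\cdot x^{i})$ of the value of what he receives (with $0/0=0$).} The supremum of $R(\mu;X)$ over these $\mu$ is $\Rev(X)$.

\item $\mu$ is \emph{DSIC} if $(q^{i},s^{i})(\cdot,x^{-i})$ is IC and IR for all $i$ and $x^{-i}$. The supremum of $R(\mu;X)$ over these $\mu$ is $\DSRev(X)$. If the IC inequalities may fail by at most $\varepsilon$, while IR holds exactly, then $\mu$ is $\varepsilon$\emph{-DSIC}.
\end{itemize}

The \emph{Wasserstein distance} $\W(X,Y)$ is the infimum of $\E\Vert X-Y\Vert$ over all couplings of $X$ and $Y$. A \emph{product coupling} is one in which the $n$ pairs $(X^{i},Y^{i})$ are independent. Since $\E\Vert X-Y\Vert=\sum_{i}\E\Vert X^{i}-Y^{i}\Vert$, product couplings suffice for $\W$. We will in fact work with a smaller quantity. Put
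\[
\rho(z):=\max_{g,h\in\Gamma}(g-h)\cdot z=\sum_{j=1}^{k}\Big(\max_{i}(z_{j}^{i})^{+}+\max_{i}(z_{j}^{i})^{-}\Big)\leq\Vert z\Vert,
\]
and let $\W^{\ast}(X,Y)$ be the infimum of $\E[\rho(X-Y)]$ over product couplings. Thus $\W^{\ast}\leq\W$.

It is enough to define mechanisms on the types that occur.

\begin{lemma}
\label{l:extend}Let $T^{i}$ be bounded Borel sets with $\PP[X^{i}\in T^{i}]=1$. A mechanism that is defined on $T^{1}\times\dots\times T^{n}$, and is BIC for $X$ there, extends to a BIC mechanism for $X$. If the $T^{i}$ are finite, the same holds for DSIC and for $\varepsilon$-DSIC.
\end{lemma}

\begin{proof}
If exactly one buyer $i$ reports outside $T^{i}$, he gets his best entry from a menu, and the others get and pay nothing. In the BIC case the menu is the closure of $(Q^{i},S^{i})(T^{i})\cup\{(0,0)\}$. In the other cases it is $(q^{i},s^{i})(T^{i},x^{-i})\cup\{(0,0)\}$. The menus are compact, and lexicographic tie-breaking is Borel. If two or more buyers report outside their sets, nobody gets or pays anything. The old types gain no better option, and the new types choose optimally.
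\end{proof}

\section{Revenue Approximation}

Theorem \ref{th:A} follows from a family of linear inequalities.

\begin{proposition}
\label{p:theta}For all random valuations $X,Y$ and all $0<\theta<1$,
\begin{equation}
(1-\theta)\,\Rev(X)\leq\ln(1/\theta)\,\Rev(Y)+\W^{\ast}(X,Y).\label{eq:theta}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:A}]
Put $a=\Rev(X)$ and $b=\Rev(Y)<\infty$. By (\ref{eq:theta}), $a$ is finite. If $a>b>0$ take $\theta=b/a$, and if $b=0$ let $\theta\rightarrow0$; this gives (\ref{eq:main}), which is trivial when $a=b$.

For equality, let all values be $0$ except that of buyer 1 for good 1. In $X$ this value is $a$. In $Y$ it lies in $[0,a]$, and is at least $t$ with probability $\min\{1,b/t\}$ for $0<t\leq a$. A posted price is optimal for one buyer and one good \cite{Mye81}, and so the revenues are $a$ and $b$. Finally, $\W(X,Y)=a-\E\Vert Y\Vert=D(a,b)$.
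\end{proof}

\noindent\textbf{Remarks. }\emph{(a)} Since $D(a,b)\geq\int_{b}^{a}\frac{t-b}{a}\,dt=(a-b)^{2}/(2a)$, if both revenues are at most $M$ then
\[
|\Rev(X)-\Rev(Y)|\leq\sqrt{2M\cdot\W(X,Y)}.
\]
The equality cases with $a=M$ and $b\rightarrow M$ show that the constant is optimal.

\emph{(b)} The proof gives (\ref{eq:main}) with $\W^{\ast}$ in place of $\W$. For instance, rounding every value by at most $\delta$ yields $\W^{\ast}\leq2k\delta$, however many buyers there are.

\bigskip

We prove Proposition \ref{p:theta} first for one buyer, where the argument is pointwise, then for bounded valuations, and then in general.

\subsection{One Buyer: Random Discounts}

For $t>0$, multiplying the prices of $\mu=(q,s)$ by $t$ yields the rescaled mechanism $\mu_{t}(y):=(q(y/t),\,t\,s(y/t))$ of \cite{HN25}. The mechanism $\mu^{[\theta]}$ is the average of the $\mu_{t}$ with density $1/(t\ln(1/\theta))$ on $[\theta,1]$. All of these are IC and IR.

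\begin{lemma}
\label{l:point}For every one-buyer mechanism $(q,s)$, all $x,y\in\R_{+}^{k}$, and $0<\theta<1$,
\[
\int_{\theta}^{1}s(y/t)\,dt\geq(1-\theta)s(x)-\rho(x-y).
\]
\end{lemma}

\begin{proof}
The function $v(t):=\sup_{z}\{q(z)\cdot y-t\,s(z)\}$ is convex on $(0,\infty)$. By IC the supremum is attained at $z=y/t$, and so $-s(y/t)$ is a subgradient of $v$ at $t$. The integral therefore equals $v(\theta)-v(1)$. Now $v(\theta)\geq q(x)\cdot y-\theta s(x)$, whereas IC at $x$ gives
\[
v(1)=q(y)\cdot y-s(y)\leq q(x)\cdot x-s(x)+q(y)\cdot(y-x).
\]
Hence $v(\theta)-v(1)\geq(1-\theta)s(x)-(q(x)-q(y))\cdot(x-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Take expectations in Lemma \ref{l:point}, where $\rho=\Vert\cdot\Vert$, and then the infimum over couplings:
\begin{equation}
(1-\theta)R(\mu;X)\leq\int_{\theta}^{1}R(\mu_{t};Y)\,\frac{dt}{t}+\W(X,Y).\label{eq:one}
\end{equation}
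The integral is $\ln(1/\theta)\,R(\mu^{[\theta]};Y)$. For $\theta=b/a$ it is thus at least $a-b-D(a,b)=b\ln(1/\theta)$.
\end{proof}

Only rescalings of $\mu$ appear in (\ref{eq:one}). For one buyer, (\ref{eq:theta}) and (\ref{eq:main}) therefore hold also within every class of mechanisms that is closed under rescaling, such as the deterministic ones or those with a given menu size.

\subsection{Several Buyers: Bounded Valuations}

With several buyers a discount changes each buyer's behavior, and hence the competition faced by the others. As in \cite{HKM11,BH11,DW12}, we prevent this by replacing each buyer with a surrogate who has the original distribution.

We use Kantorovich duality \cite[Theorem 5.10]{Vil09} in the following form. Let $U$ and $Z$ be random vectors with compact supports $B$ and $C$, and let $c$ be continuous on $B\times C$. Then there are a coupling that maximizes $\E[c(U,Z)]$ and a continuous $\pi:C\rightarrow\R$ such that, almost surely, $Z$ maximizes $c(U,\cdot)-\pi(\cdot)$ over $C$. By adding a constant we may take $\min\pi=0$.

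Let $X$ and $Y$ be bounded, and let $\mu=(q,s)$ be BIC for $X$, with interim rules $(Q^{i},S^{i})$. For $t>0$ define
\[
V(t):=\sum_{i=1}^{n}\max\,\E\Big[\big(Q^{i}(\tilde{X}^{i})\cdot Y^{i}-t\,S^{i}(\tilde{X}^{i})\big)^{+}\Big],
\]
where the $i$th maximum is over all couplings of $Y^{i}$ with a copy $\tilde{X}^{i}$ of $X^{i}$. The function $V$ is finite and convex, and it takes the place of $v$ in Lemma \ref{l:point}.

\begin{lemma}
\label{l:upper}$V(\theta)-V(1)\leq\ln(1/\theta)\,\Rev(Y)$.
\end{lemma}

\begin{proof}
Fix $t>0$. The vector $Z^{i}:=(Q^{i},S^{i})(X^{i})$ is bounded, by IR; let $C^{i}$ be its support. Apply duality to $Y^{i}$, $Z^{i}$, and $c(y,(g,p)):=(g\cdot y-tp)^{+}$, to get an optimal coupling and a function $\pi^{i}$ with minimum $0$. Using the conditional distribution of $X^{i}$ given $Z^{i}$, lift this coupling to a coupling $(Y^{i},\tilde{X}^{i})$, which attains the $i$th maximum in $V(t)$.

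Consider the following mechanism. Given the reports $y^{i}$, draw independently each $\tilde{x}^{i}$ from the conditional distribution of $\tilde{X}^{i}$ given $Y^{i}=y^{i}$. Buyer $i$ pays the fee $\pi^{i}((Q^{i},S^{i})(\tilde{x}^{i}))$. If $Q^{i}(\tilde{x}^{i})\cdot y^{i}\geq tS^{i}(\tilde{x}^{i})$, he receives $q^{i}(\tilde{x})$ and pays in addition $tS^{i}(\tilde{x}^{i})$; otherwise he receives nothing. We use this definition on bounded Borel sets $T^{i}$, of full probability for $Y^{i}$, on which $(Q^{i},S^{i})(\tilde{x}^{i})$ is almost surely a maximizer of $c(y^{i},\cdot)-\pi^{i}$ over $C^{i}$.

When the others are truthful, $\tilde{x}^{-i}$ is distributed as $X^{-i}$ and is independent of $\tilde{x}^{i}$. Any report thus gives type $y^{i}\in T^{i}$ an interim payoff of at most $\max_{z\in C^{i}}\{c(y^{i},z)-\pi^{i}(z)\}$. The truthful report attains this maximum, which is nonnegative because $c\geq0$ and $\min\pi^{i}=0$. By Lemma \ref{l:extend} we obtain a BIC mechanism for $Y$.

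Let $I^{i}$ be the indicator of the event $Q^{i}(\tilde{X}^{i})\cdot Y^{i}\geq tS^{i}(\tilde{X}^{i})$, and put $P(t):=\sum_{i}\E[I^{i}S^{i}(\tilde{X}^{i})]$. The fees are nonnegative, and so $tP(t)\leq\Rev(Y)$. Using the same couplings and indicators at another point $t'$ gives $V(t')\geq V(t)-(t'-t)P(t)$. Hence $-V'(t)=P(t)\leq\Rev(Y)/t$ wherever $V$ is differentiable. Integrate over $[\theta,1]$.
\end{proof}

\begin{lemma}
\label{l:lower}$V(\theta)-V(1)\geq(1-\theta)R(\mu;X)-\W^{\ast}(X,Y)$.
\end{lemma}

\begin{proof}
Take a product coupling of $X$ and $Y$. Glue each pair $(X^{i},Y^{i})$, along $Y^{i}$, to the optimal coupling $(Y^{i},\tilde{X}^{i})$ for $t=1$, keeping the $n$ triples independent. Let $I^{i}$ be as above, with $t=1$. Then
\begin{align*}
V(\theta) &\geq\sum_{i}\E\big[Q^{i}(X^{i})\cdot Y^{i}-\theta S^{i}(X^{i})\big],\\
V(1) &=\sum_{i}\E\big[I^{i}\big(Q^{i}(\tilde{X}^{i})\cdot Y^{i}-S^{i}(\tilde{X}^{i})\big)\big]\\
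&\leq\sum_{i}\E\big[Q^{i}(X^{i})\cdot X^{i}-S^{i}(X^{i})+I^{i}Q^{i}(\tilde{X}^{i})\cdot(Y^{i}-X^{i})\big],
\end{align*}
where the last step is IC at $X^{i}$ when $I^{i}=1$, and IR when $I^{i}=0$. Subtracting,
\[
V(\theta)-V(1)\geq(1-\theta)R(\mu;X)-\sum_{i}\E\big[\big(Q^{i}(X^{i})-I^{i}Q^{i}(\tilde{X}^{i})\big)\cdot(X^{i}-Y^{i})\big].
\]
Put $G^{i}:=I^{i}q^{i}(\tilde{X})$. The conditional expectation of $q^{i}(X)-G^{i}$ given the $i$th triple is $Q^{i}(X^{i})-I^{i}Q^{i}(\tilde{X}^{i})$. The last sum thus equals $\E[(q(X)-G)\cdot(X-Y)]$. This is at most $\E[\rho(X-Y)]$, because $q(X)$ and $G$ both lie in $\Gamma$.
\end{proof}

Combining the two lemmas and taking the supremum over $\mu$ proves (\ref{eq:theta}) for bounded valuations.

\subsection{Unbounded Valuations}

\begin{proof}[Proof of Proposition \ref{p:theta}]
Take a product coupling of $X$ and $Y$. For large $M$ let $A_{i}$ be the event $\{\Vert X^{i}\Vert,\Vert Y^{i}\Vert\leq M\}$, let $c_{i}:=\PP[A_{i}]>0$, and let $c:=\prod_{i}c_{i}$. Conditioning $(X,Y)$ on $\bigcap_{i}A_{i}$ gives a product coupling of two bounded random valuations $\hat{X}$ and $\hat{Y}$, and so $\W^{\ast}(\hat{X},\hat{Y})\leq\E[\rho(X-Y)]/c$.

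First, $\Rev(\hat{Y})\leq\Rev(Y)/c$. Indeed, take a BIC mechanism for $\hat{Y}$, and multiply the allocation and the payment of buyer $i$ at $y$ by $\prod_{l\neq i}\PP[A_{l}\mid Y^{l}=y^{l}]$. His new interim rule under $Y$ is $\prod_{l\neq i}c_{l}$ times his old interim rule under $\hat{Y}$. The new mechanism is thus BIC for $Y$. Counting the payment of each buyer $i$ only on $A_{i}$ already gives $c$ times the old revenue.

Second, let $\mu$ be BIC for $X$, with interim rules $(Q^{i},S^{i})$. Run $\mu$ on $\hat{X}$ as follows. Independently for each $i$, with probability $1-c_{i}$ replace his report by a draw of $X^{i}$ conditioned on the complement of $A_{i}$, and in that case let him get and pay nothing. The input to $\mu$ is distributed as $X$, and so the new interim rules are $c_{i}(Q^{i},S^{i})$. Hence $\Rev(\hat{X})\geq\sum_{i}\E[S^{i}(X^{i})\one_{A_{i}}]$.

The bounded case now yields
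\[
(1-\theta)\sum_{i}\E[S^{i}(X^{i})\one_{A_{i}}]\leq\frac{1}{c}\Big(\ln(1/\theta)\,\Rev(Y)+\E[\rho(X-Y)]\Big).
\]
As $M\rightarrow\infty$ we have $c\rightarrow1$, and the sum increases to $R(\mu;X)$. It remains to optimize over $\mu$ and over the coupling.
\end{proof}

\section{Dominant Strategies: Two Counterexamples}

We prove here Theorem \ref{th:C}. All supports are finite, and by Lemma \ref{l:extend} we define mechanisms only on them. The type of buyer 2, whose distribution is the same in $X$ and $Y$, will be called the \emph{state}. In both examples, the information rent of buyer 2 ties together the allocations of buyer 1 in different states, while DSIC requires these allocations to be monotonic in each state separately.

\subsection{Two Goods}

\begin{proof}[Proof of Theorem \ref{th:C}(i)]
The two values of buyer 2 are independent and uniform on $\{2,4\}$. The four states are
\[
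o=(2,2),\qquad u=(2,4),\qquad v=(4,2),\qquad w=(4,4).
\]
Put $\xi_{l}:=1-2^{-l}$ and $\eta:=1/(700(N+1)^{2})$. In $Y$, the two values of buyer 1 are independent. Each equals $p:=1+\eta\xi_{N}$ with probability $9/10$, and equals $1+\eta\xi_{l}$ with probability $1/(10(N+1))$ for each $l\in\{0,\dots,N-1\}\cup\{N+1\}$. We obtain $X$ by lowering the value $1+\eta\xi_{N+1}$ to $p$. This moves each type by at most $\eta2^{-N}$, and so $\W(X,Y)\leq2^{-N}$.

\medskip
\emph{A mechanism for $X$.} Call the type $(p,p)$ of buyer 1 \emph{high}. In state $o$, buyer 1 gets both goods and pays $2$. If he is high, he gets good 1 in state $u$ and good 2 in state $v$, at the price $p$. In all other cases he gets and pays nothing. This is IC and IR in each state, because his values lie in $[1,p]$. If buyer 1 is high, buyer 2 is offered each good at the price $4$; otherwise he is offered only the bundle, at the price $6$. He buys when indifferent. No good is allocated twice, and so this is a DSIC mechanism $\mu_{0}$.

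The payments, summed over the four states, are $2+2p+16=20+2\eta\xi_{N}$ if buyer 1 is high, and $2+18=20$ otherwise. He is high with probability at least $0.81$, and $\xi_{N}\geq31/32$. Thus
\begin{equation}
4R(\mu_{0};X)\geq20+1.54\,\eta.\label{eq:X}
\end{equation}
Lowering the reports $1+\eta\xi_{N+1}$ to $p$ and then applying $\mu_{0}$ is a $2^{-N}$-DSIC mechanism that obtains the same revenue from $Y$. It therefore suffices to show that every DSIC mechanism $\mu$ satisfies
\begin{equation}
4R(\mu;Y)\leq20+1.14\,\eta,\label{eq:Y}
\end{equation}
since (\ref{eq:X}) and (\ref{eq:Y}) leave a gap of $\eta/10$ between the revenues.

\medskip
\emph{The payments at one type of buyer 1.} Identify the type $(1,1)+\eta z$ with the vector $z=(\xi_{l},\xi_{l'})$. Denote the allocations of buyer 1 in states $o,u,v,w$ by
\[
g,\qquad(\alpha,\alpha'),\qquad(\beta',\beta),\qquad h,
\]
respectively; these are functions of $z$. Fix $z$, and let $f(\cdot)$ be the allocation of buyer 2 as a function of the state. By IC and IR, his payoffs in states $o,u,v,w$ are at least
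\[
0,\qquad2f_{2}(o),\qquad2f_{1}(o),\qquad2\max\{f_{1}(u),f_{2}(v)\}.
\]
Subtracting these from the values he receives, his four payments add up to at most
\begin{multline*}
2\min\{f_{1}(u),f_{2}(v)\}+4f_{2}(u)+4f_{1}(v)+4\Vert f(w)\Vert\\
\leq18-2\max\{\alpha,\beta\}-4\alpha'-4\beta'-4\Vert h\Vert.
\end{multline*}
Buyer 1 pays at most $4\Vert h\Vert$ in state $w$. In a state $e\in\{o,u,v\}$, write his payment as $\Vert q^{1}\Vert+\eta\pi_{e}$, where $q^{1}$ is his allocation. His payoff is then $\eta(q^{1}\cdot z-\pi_{e})$, and so $(q^{1},\pi_{e})$ satisfies the IC and IR inequalities in the variable $z$. In particular, $\pi_{e}\leq2$. The payments of both buyers in the four states add up to at most
\begin{equation}
20-d+\eta(\pi_{o}+\pi_{u}+\pi_{v}),\quad\text{where }d:=|\alpha-\beta|+3\alpha'+3\beta'+(2-\Vert g\Vert).\label{eq:sum}
\end{equation}
Each of the four terms of $d$ is nonnegative. Let $\Delta:=\sum_{z}d(z)$, the sum being over all types. Every type has probability at least $7\eta$, and so $\E[d]\geq7\eta\Delta$.

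\medskip
\emph{A zigzag path.} Let $z^{\ast}:=(\xi_{N},\xi_{N})$, and follow the types with index pairs
\[
(N,N),\ (N+1,N-1),\ (N-2,N),\ (N-1,N-3),\ (N-4,N-2),\ \dots
\]
until reaching $(0,2)$ or $(2,0)$. Every step after the first raises the smaller index by $1$ and lowers the larger index by $3$. In each step $z\rightarrow z'$, the first included, one coordinate increases and the other decreases by at most $7/2$ times as much. If the first coordinate increases, monotonicity in state $u$ gives $\alpha(z)\leq\alpha(z')+\frac{7}{2}\alpha'(z)$. If the second one increases, monotonicity in state $v$ gives $\beta(z)\leq\beta(z')+\frac{7}{2}\beta'(z)$. In both cases,
\[
\min\{\alpha,\beta\}(z)\leq\min\{\alpha,\beta\}(z')+|\alpha-\beta|(z')+\tfrac{7}{2}(\alpha'+\beta')(z).
\]
Sum along the path, whose types are distinct, and do the same for its mirror image. For both $z^{0}=(0,\xi_{2})$ and $z^{0}=(\xi_{2},0)$ we get
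\[
\max\{\alpha,\beta\}(z^{\ast})-\min\{\alpha,\beta\}(z^{0})\leq2\Delta.
\]
In state $u$, IR at $z^{0}=(0,\xi_{2})$ gives $\pi_{u}(z^{0})\leq\alpha'(z^{0})$, and then IC at $z^{\ast}$ gives
\begin{align*}
\pi_{u}(z^{\ast}) &\leq\pi_{u}(z^{0})+z^{\ast}\cdot\big((\alpha,\alpha')(z^{\ast})-(\alpha,\alpha')(z^{0})\big)\\
&\leq\alpha'(z^{0})+2\Delta+\alpha'(z^{\ast})\leq3\Delta.
\end{align*}
Symmetrically, $\pi_{v}(z^{\ast})\leq3\Delta$. In state $o$, comparing $z^{\ast}$ with $z=(0,0)$ in the same way gives $\pi_{o}(z^{\ast})\leq2-\Vert g(0,0)\Vert\leq\Delta$.

Thus $\pi_{o}+\pi_{u}+\pi_{v}$ is at most $7\Delta$ at $z^{\ast}$, and at most $6$ at the other types, whose total probability is $0.19$. The expectation of (\ref{eq:sum}) is therefore at most $20-7\eta\Delta+\eta(7\Delta+1.14)$, which is (\ref{eq:Y}).
\end{proof}

Allowing $\varepsilon$-DSIC mechanisms may thus raise the revenue by $\Omega(1/\ln^{2}(1/\varepsilon))$. This also rules out the transformation from $\varepsilon$-DSIC to DSIC with polynomially small loss that is asked for in \cite[Open Problem 3]{GW21}, even with full knowledge of the distribution.

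\subsection{Many Goods}

\begin{proof}[Proof of Theorem \ref{th:C}(ii)]
Take an odd $m=2r+1\geq\max\{128,2/\delta\}$. There are $m$ \emph{light} goods and $m$ \emph{tags}, each family indexed by $1,\dots,m$, and one \emph{heavy} good. The types of buyer 2, for $j=1,\dots,m$, are given in the table; all other tags are worth $0$.
\[
\begin{array}{c|c|cccc}
\text{state} & \text{probability} & \text{light good }j & \text{other light goods} & \text{heavy} & \text{tag }j\\\hline
u & 1/3 & 2/m & 2/m & 0 & 0\\
v_{j} & 1/(3m) & 0 & 0 & 2 & 2\\
w_{j} & 1/(3m) & 2+2/m & 2/m & 4 & 2
\end{array}
\]
The type of buyer 1 is given by a set $J\subseteq\{1,\dots,m\}$, uniform among the sets of size $r$ or $r+1$. He values each light good in $J$ at $2/m$, and the other light goods and the tags at $0$. In $X$ he values the heavy good at $1$. In $Y$ this value is raised to $1+4/m$ when $|J|=r$. Thus $\W(X,Y)\leq2/m\leq\delta$. Note that $\PP[j\in J]=1/2$.

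\medskip
\emph{A mechanism for $X$.} In state $u$, buyer 1 gets $J$ and the heavy good, and buyer 2 gets the other light goods. In state $v_{j}$, buyer 1 gets $J$ and buyer 2 gets tag $j$; the heavy good goes to buyer 1 if $j\in J$ and to buyer 2 otherwise. In these states each buyer pays the full value of what he gets. In state $w_{j}$, buyer 2 gets the light goods, the heavy good, and tag $j$, and he pays $10$ if $j\in J$ and $8$ otherwise.

No report gives a positive payoff to buyer 1, or to the types $u$ and $v_{j}$ of buyer 2. Type $w_{j}$ gets the payoff $2\cdot\one_{j\notin J}$ from each of the reports $u,v_{j},w_{j}$, and at most $0$ from any other report. The mechanism is thus DSIC. The payments in the states $u,v_{j},w_{j}$ add up to $15+\one_{j\in J}+2|J|/m$, and so $3\,\DSRev(X)\geq16+1/2$.

\medskip
\emph{A bound for $Y$.} Fix a DSIC mechanism $\mu$ and a set $J$. Let $\alpha_{j}$ and $A_{j}\leq1-\alpha_{j}$ be the shares of buyers 1 and 2 in the heavy good in state $v_{j}$. Let $B_{j}$ be the share of buyer 2 in light good $j$ in state $u$. Since $w_{j}\geq u$ and $w_{j}\geq v_{j}$ coordinatewise, IC and IR give $w_{j}$ a payoff of at least $2\max\{A_{j},B_{j}\}$. Revenue is welfare minus payoffs, and so it is at most
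\[
\begin{array}{ll}
1+\frac{4}{m}+\frac{1}{m}\sum_{j}\big(2\cdot\one_{j\in J}+2B_{j}\one_{j\notin J}\big) & \text{in state }u,\\[4pt]
\frac{2|J|}{m}+\alpha_{j}+\frac{4}{m}+2A_{j}+2 & \text{in state }v_{j},\\[4pt]
10-2A_{j}\one_{j\in J}-2B_{j}\one_{j\notin J} & \text{in state }w_{j}.
\end{array}
\]
Put $\chi_{j}:=1$ if $j\in J$ and $\chi_{j}:=-1$ otherwise. Adding the three bounds and averaging over $j$ and $J$ gives
\[
3R(\mu;Y)\leq16+\frac{8}{m}+\frac{1}{m}\sum_{j}\E[\chi_{j}\alpha_{j}].
\]
Fix $j$, and pair each $J\ni j$ of size $r+1$ with the equally likely set $J\setminus\{j\}$. Passing from $J\setminus\{j\}$ to $J$ raises the value of light good $j$ by $2/m$ and lowers that of the heavy good by $4/m$. Monotonicity in state $v_{j}$ thus gives $\alpha_{j}(J)-\alpha_{j}(J\setminus\{j\})\leq1/2$. These sets $J$ have total probability $(r+1)/(2m)\geq1/4$, and so $\E[\chi_{j}\alpha_{j}]\leq1/2-1/8$. Therefore $3(\DSRev(X)-\DSRev(Y))\geq1/8-8/m\geq1/16$.
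\end{proof}

\section{Dominant Strategies: Revenue Continuity}

We prove Theorem \ref{th:D} by comparing all the revenues with that of continuous mechanisms on a large cube. The allocation and payment of a single buyer are easy to smooth, but smoothing them separately for each buyer may allocate a good twice. A Lagrange multiplier for the supply constraint removes this difficulty.

A \emph{rule} for buyer $i$ on a set $K$ of profiles is a function $(q,s):K\rightarrow[0,1]^{k}\times\R_{+}$ that satisfies his IR inequality at each profile of $K$, and his IC inequalities between any two profiles of $K$ that differ only in $x^{i}$.

\begin{lemma}
\label{l:smooth}Let $(q,s)$ be a continuous rule for buyer $i$ on a compact set $K$, and let $\varepsilon>0$. Then there is a continuous rule $(q',s')$ for $i$ on $\R_{+}^{nk}$ such that $\Vert q'-q\Vert\leq\varepsilon$ and $s'\geq s-\varepsilon$ on $K$.
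\end{lemma}

\begin{proof}
It suffices to obtain errors of $O(\varepsilon)$, with constants that depend only on $K$ and $k$. Mix $(q,s)$, with weight $\varepsilon$, with the one-buyer mechanism whose payoff function is the strictly convex function $(1+x^{i}\cdot x^{i})^{1/2}-1$ and whose allocation is its gradient. We may thus assume that the IC inequalities between distinct profiles are strict. Choose $r>0$ such that $q$ and $s$ vary by at most $\varepsilon$ between points of $K$ at distance less than $r$. For $z\in K$ and $L>0$ put
\[
u_{z}(x):=q(z)\cdot x^{i}-s(z)+\varepsilon-L\Vert x^{-i}-z^{-i}\Vert.
\]
By IR, $u_{x}(x)\geq\varepsilon$ for $x\in K$.

Consider the compact set of pairs $(x,z)\in K^{2}$ with $\Vert x-z\Vert\geq r$. Its open subsets $\{u_{z}(x)<u_{x}(x)\}$ increase with $L$, and they cover it (use strict IC when $x^{-i}=z^{-i}$). We may therefore fix $L$ and $0<\gamma\leq\varepsilon$ such that $u_{z}(x)\leq u_{x}(x)-\gamma$ for all these pairs. By uniform continuity there is a finite $F\subseteq K$ with $\max_{z\in F}u_{z}(x)\geq u_{x}(x)-\gamma/2$ for all $x\in K$. For $\lambda>0$ define
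\begin{gather*}
U(x):=\frac{1}{\lambda}\ln\Big(1+\sum_{z\in F}e^{\lambda u_{z}(x)}\Big),\qquad q'(x):=\nabla_{x^{i}}U(x),\\
s'(x):=q'(x)\cdot x^{i}-U(x)+U(0,x^{-i}).
\end{gather*}
The function $U$ is nonnegative, and it is convex and nondecreasing in $x^{i}$. The vector $q'(x)$ is a weighted average of $0$ and the $q(z)$. Hence $(q',s')$ is a continuous rule on $\R_{+}^{nk}$.

Let $\lambda\rightarrow\infty$. Uniformly in $x\in K$, the weights concentrate on the points $z\in F$ with $\Vert z-x\Vert<r$, and $U(x)$ tends to $\max_{z\in F}u_{z}(x)$, which is attained at such a point. For large $\lambda$ we thus have, on $K$, both $q'(x)=q(x)+O(\varepsilon)$ and $s'(x)\geq q'(x)\cdot x^{i}-U(x)=s(x)+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Fix $\varepsilon>0$. Choose $T=[0,M]^{nk}$ such that $\E[\Vert X\Vert\one_{X\notin T}]\leq\varepsilon$ and no coordinate of $X$ has an atom at $M$. Let $\mathcal{C}$ be the convex set of $n$-tuples $(q^{i},s^{i})_{i}$ of continuous rules on $\R_{+}^{nk}$. Let $r$ be the supremum of $\E[\sum_{i}s^{i}(X)\one_{X\in T}]$ over the tuples in $\mathcal{C}$ with $q(x)\in\Gamma$ for all $x\in T$. We will show that
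\begin{equation}
r\leq\liminf_{m}\DSRev(X_{m})\leq\limsup_{m}\DSRev(X_{m})\leq r+\varepsilon.\label{eq:sandwich}
\end{equation}
This applies also to the constant sequence $X$, and so it proves the theorem.

\medskip
\emph{The lower bound.} Take a tuple as in the definition of $r$, and let buyer $i$ get and pay nothing whenever another buyer reports a value above $M$. Outside $T$ at most one buyer is served, and so this is a DSIC mechanism. Its revenue from $X_{m}$ is at least $\E[\sum_{i}s^{i}(X_{m})\one_{X_{m}\in T}]$. This tends to the same expression for $X$, because $X_{m}\rightarrow X$ in distribution.

\medskip
\emph{The multiplier.} The constraints $1-\sum_{i}q_{j}^{i}\geq0$ take values in the space of continuous functions on $T$, the zero tuple satisfies them strictly, and $r$ is finite. By the Lagrange multiplier theorem for convex programs \cite[Section 8.3, Theorem 1]{Lue69} and the Riesz representation theorem, there are finite nonnegative measures $\sigma_{1},\dots,\sigma_{k}$ on $T$ such that
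\begin{equation}
\mathcal{L}(q,s):=\E\Big[\sum_{i}s^{i}(X)\one_{X\in T}\Big]+\sum_{j}\int_{T}\Big(1-\sum_{i}q_{j}^{i}\Big)d\sigma_{j}\leq r\label{eq:L}
\end{equation}
for \emph{all} tuples in $\mathcal{C}$. Let $\tau$ be the sum of the $\sigma_{j}$ and of the distribution of $X$ restricted to $T$.

Inequality (\ref{eq:L}) extends to every tuple of Borel rules on a Borel set $T_{0}\subseteq T$ of full $\tau$-measure. Indeed, by Lusin's theorem these rules are continuous on a compact $K\subseteq T_{0}$ with $\tau(T\setminus K)$ as small as we like. Apply Lemma \ref{l:smooth} to each of them on $K$. Since all rules satisfy $0\leq s^{i}\leq kM$ on $T$, this lowers $\mathcal{L}$ by an arbitrarily small amount.

\medskip
\emph{The upper bound.} Let $\ell$ be the $\limsup$ in (\ref{eq:sandwich}). Passing to a subsequence, take DSIC mechanisms $\mu_{m}$ with $R(\mu_{m};X_{m})\rightarrow\ell$. Take product couplings of $X$ and $X_{m}$, and numbers $\delta_{m}\rightarrow0$, with $\E\Vert X_{m}-X\Vert/\delta_{m}\rightarrow0$. Given $x\in T$, draw independently each $y^{i}$ from the conditional distribution of $X_{m}^{i}$ given $X^{i}=x^{i}$ (fix a version for all $x^{i}$), and reset $y^{i}:=x^{i}$ if $\Vert y^{i}-x^{i}\Vert>\delta_{m}$. Put $\bar{\mu}_{m}(x):=\E[\mu_{m}(y)]$.

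The functions $\bar{\mu}_{m}$ are uniformly bounded on $T$, and their allocations lie in $\Gamma$. They satisfy all the IC and IR inequalities on $T$ up to $\delta_{m}$, because $\Vert y^{i}-x^{i}\Vert\leq\delta_{m}$ and the distribution of $y^{-i}$ does not depend on $x^{i}$. Let $B_{m}$ be the event that $X\notin T$ or $\Vert X_{m}-X\Vert>\delta_{m}$. The second term of $\mathcal{L}(\bar{\mu}_{m})$ is nonnegative, and the total payment in $\mu_{m}$ is at most $\Vert X_{m}\Vert$. Hence
\[
\mathcal{L}(\bar{\mu}_{m})\geq R(\mu_{m};X_{m})-\E[\Vert X_{m}\Vert\one_{B_{m}}]\geq\ell-\varepsilon-o(1),
\]
where we used the integrability of $X$, $\E\Vert X_{m}-X\Vert\rightarrow0$, and $\PP[\Vert X_{m}-X\Vert>\delta_{m}]\rightarrow0$.

A subsequence of the $\bar{\mu}_{m}$ converges weakly in $L^{2}(\tau)$. By Mazur's lemma, convex combinations of its tails converge in norm, and hence, along a further subsequence, pointwise on a Borel set $T_{0}$ of full $\tau$-measure. The limit is a tuple of rules on $T_{0}$ with $\mathcal{L}\geq\ell-\varepsilon$. The extension of (\ref{eq:L}) gives $\ell\leq r+\varepsilon$.
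\end{proof}

\noindent\textbf{Remark. }The proof of the upper bound works equally for $\varepsilon_{m}$-DSIC mechanisms $\mu_{m}$ with $\varepsilon_{m}\rightarrow0$. For fixed $n$, $k$, and $H$, the distributions of random valuations with values in $[0,H]$ form a compact set with respect to $\W$. On this set the gain from allowing $\varepsilon$-DSIC mechanisms therefore tends to $0$ uniformly as $\varepsilon\rightarrow0$. By Theorem \ref{th:C}(i), already for $n=k=2$ and $H=4$ it does so more slowly than any power of $\varepsilon$.

\section{Other Allocation Spaces}

The proof of Proposition \ref{p:theta} uses only that $\Gamma\subset\R_{+}^{nk}$ is compact and convex, and that an allocation remains in $\Gamma$ when any one buyer's part is replaced by $0$. For every such $\Gamma$ we therefore have (\ref{eq:main}) with $\W^{\ast}$ in place of $\W$, where $\rho(z)=\max_{g,h\in\Gamma}(g-h)\cdot z$ is the dual seminorm of \cite{HN25}. This covers unit-demand buyers and, with one coordinate for each bundle, general combinatorial auctions.

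For one buyer, Lemma \ref{l:point} uses IC alone, and rescaling does not change the set of allocations that a mechanism uses. The improvement of (\ref{eq:HN}) to (\ref{eq:main}) then holds for every compact $\Gamma$, and thus in all the settings of \cite{HN25}.

\end{document}
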